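\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LN}{\lambda_{new}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Short Proof of the Expansion of Random Abelian Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues lie in $[-\lambda,\lambda]$. Agarwal, Chandrasekaran, Kolla and Madan proved, under some restrictions on $\lambda$ and $d$, that the new eigenvalues of a random cyclic lift of $G$ of order $k$ have magnitude at most $\lambda+\Oh(\sqrt d)$ with probability $1-ke^{-\Omega(n/d^2)}$. We give a short elementary proof of a stronger statement, and also a short proof of their converse:
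\begin{enumerate}
\item For every such $G$ and every abelian group of order $k$, the new eigenvalues of a random lift have magnitude at most $\lambda+1000\sqrt d$ with probability at least $1-ke^{-n/d^{3/4}}$.
\item If $k>6^{nd/2}$, then every abelian lift of order $k$ has a new eigenvalue that is at least $d/2$.
\end{enumerate}
The proof of the first result sorts the coordinates of a test vector and cuts it into three blocks, at positions chosen by averaging. Its only tools are the bounded differences inequality, a volumetric net and the expander mixing lemma.
\end{abstract}

\section{Introduction}

A $d$-regular graph is a good expander when its non-trivial eigenvalues are small compared with $d$. It is called Ramanujan if they are at most $2\sqrt{d-1}$ in magnitude, and almost Ramanujan if they are $\Oh(\sqrt d)$. We refer to \cite{HLW06} for background and applications.

Lifting is a way to make a large expander out of a small one. Vertices of the base graph become sets of $k$ vertices, and edges become perfect matchings between these sets. The lift keeps the degree and all eigenvalues of the base graph, so the task is to bound the remaining, \emph{new}, eigenvalues. Friedman \cite{Fri03} did this for random lifts of a fixed graph as $k\to\infty$. For $k=2$, Bilu and Linial \cite{BL06} found lifts with new eigenvalues $\Oh(\sqrt{d\log^3 d})$, and Marcus, Spielman and Srivastava \cite{MSS15} reached $2\sqrt{d-1}$ for bipartite base graphs.

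Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM} studied lifts whose matchings are random cyclic shifts. Let the base graph have $n$ vertices and non-trivial eigenvalues in $[-\lambda,\lambda]$, where $\lambda\ge\sqrt d$ and $2\le d\le\sqrt{n/(3\ln n)}$. Their main theorem says that, with probability $1-ke^{-\Omega(n/d^2)}$, the new eigenvalues have magnitude $\Oh(\lambda)$, and at most $\lambda+\Oh(\sqrt d)$ if also $\lambda\le d/\log d$. Their proof rounds a test vector to powers of two and sums over all pairs of levels. To avoid losing a logarithmic factor, it splits these pairs into six cases and estimates each case separately.

We know of two other approaches, and each recovers only part of this theorem. Jeronimo, Mittal, O'Donnell, Paredes and Tulsiani \cite{JMOPT} gave a simpler argument through the converse of the expander mixing lemma \cite{BL06}. It allows larger groups, but loses a factor of $\log d$ in the eigenvalue bound. Lata{\l}a \cite{Lat24} determined the expected norm of a randomly signed graph up to a constant factor, and deduced the bound $\Oh(\lambda)$ in expectation for $2$-lifts. His proof combines a Gaussian comparison of van Handel \cite{vH17} with a multi-level decomposition and a count of connected subgraphs.

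\subsection{Our Results}

We prove the whole theorem, with no rounding, no sum over levels and no case analysis.

\begin{definition}[$\Gamma$-lift]
Let $G=(V,E)$ be a graph and $(\Gamma,+)$ an abelian group of order $k\ge 2$. A signing assigns an element $s(u,v)\in\Gamma$ to each ordered pair of adjacent vertices, with $s(v,u)=-s(u,v)$. The corresponding $\Gamma$-lift has vertex set $V\times\Gamma$ and joins $(u,g)$ to $(v,g+s(u,v))$ for all $uv\in E$ and $g\in\Gamma$. In a random $\Gamma$-lift, the edges receive independent uniform elements. Shift $k$-lifts are the case $\Gamma=\Z/k\Z$.
\end{definition}

We write $\LN$ for the largest magnitude of a new eigenvalue.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues lie in $[-\lambda,\lambda]$, and let $\Gamma$ be an abelian group of order $k$. A random $\Gamma$-lift of $G$ satisfies
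\[
\LN\le\lambda+1000\sqrt d
\]
with probability at least $1-(k-1)e^{-n/d^{3/4}}$.
\end{theorem}

\paragraph{Remark 1.}
When $\lambda\ge\sqrt d$ the bound is at most $1001\lambda$, so Theorem \ref{thm:main} contains both parts of the main theorem of \cite{ACKM}. It also removes the hypotheses $\lambda\le d/\log d$ and $d\le\sqrt{n/(3\ln n)}$, and improves the exponent from $n/d^2$ to $n/d^{3/4}$.

\paragraph{Remark 2.}
A union bound over vectors with $m=n/d^{\Theta(1)}$ non-zero coordinates involves $e^{\Theta(m\log d)}$ events. The coordinates of a unit vector after the $m$ largest have squared modulus at most $1/m$, and this gives tail bounds of only $e^{-\Theta(m)}$. Our main observation is that this mismatch cannot occur for every $m$. The harmonic sum over a range $[a,ad^{1/4}]$ is of order $\log d$, so for some $m$ in that range the bound $1/m$ improves to $\Oh(1/(m\log d))$. If we cut the vector there, the logarithms cancel and the cross term is $\Oh(\sqrt d)$. After two cuts, each block can be bounded in a single step.

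The other ingredients are known. Treating large and small coordinates separately in a net argument goes back to Kahn and Szemer\'edi \cite{FKS89}; see \cite{Ver11} for the trade-off between sparse and spread vectors. As in \cite{ACKM}, we bound the sparsest block by the expansion of $G$ alone. The device of fixing a sparse vector and maximizing over the second vector inside the expectation appears in \cite[Section 4]{Lat24}.

\medskip
The second result of \cite{ACKM} says that very large abelian lifts do not expand. For completeness we include a short proof of this as well.

\begin{theorem}\label{thm:abelian}
Let $G$ be a $d$-regular graph on $n$ vertices and $\Gamma$ an abelian group of order $k>6^{nd/2}$. Every $\Gamma$-lift of $G$ has a new eigenvalue that is at least $d/2$.
\end{theorem}

\paragraph{Remark 3.}
For $0<\epsilon<1/e$, the lower bound $\epsilon d$ is obtained in \cite{ACKM} once $k$ passes a threshold that is at least $e^{nd}$. Since $\sqrt6<e$, Theorem \ref{thm:abelian} implies this. In the other direction, Theorem \ref{thm:main} gives every Ramanujan graph an almost Ramanujan $\Gamma$-lift whenever $k\le e^{n/d^{3/4}}$.

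\medskip
\noindent{\bf Organization.}
Sections \ref{sec:prelims} and \ref{sec:lifts} collect standard facts, and Section \ref{sec:abelian} proves Theorem \ref{thm:abelian}. Section \ref{sec:expansion} derives Theorem \ref{thm:main} from a concentration inequality (Lemma \ref{lem:main}), which is proved in Section \ref{sec:concentration}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
Throughout, $G=(V,E)$ is a simple $d$-regular graph with $n$ vertices and adjacency matrix $A$; in particular $n>d\ge1$. Its trivial eigenvalues are one copy of $d$ and, if $G$ is bipartite, one copy of $-d$. All other eigenvalues lie in $[-\lambda,\lambda]$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. A vector is \emph{$m$-sparse} if it has at most $m$ non-zero coordinates. For real $0<t\le n$, put
\[
h(t)=t\ln(25en/t).
\]
This function is increasing, and $4t\le h(t)\le 4.5n$ because $\ln(25e)=4.21\ldots$

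\begin{theorem}[Bounded differences inequality \cite{McD89}]\label{thm:mcd}
Let $f$ be a real function of finitely many independent random variables. If changing the $i$-th variable changes $f$ by at most $c_i$, then for all $t>0$,
\[
\PP(f\ge\E f+t)\le\exp\Big(-2t^2\Big/\sum_i c_i^2\Big).
\]
\end{theorem}

A function $f:\C^n\to\R$ is \emph{sublinear} if $f(y+z)\le f(y)+f(z)$ and $f(cy)=cf(y)$ for $c\ge0$. We need the usual volumetric net for an arbitrary norm.

\begin{lemma}[Net Lemma]\label{lem:net}
Let $\nu$ be a norm on $\C^n$, let $m\in\{1,\dots,n\}$, and let $B$ be the set of $m$-sparse vectors $y$ with $\nu(y)\le1$. There is a set $\Net\subseteq B$ of size at most $e^{h(m)}$ such that $\max_B f\le2\max_{\Net}f$ for every sublinear $f$.
\end{lemma}
\begin{proof}
For each set $I$ of $m$ coordinates, take a maximal subset of the $\nu$-unit ball of $\C^I$ with pairwise distances greater than $1/2$. The balls of radius $1/4$ around its points are disjoint and lie in the ball of radius $5/4$. The real dimension is $2m$, so there are at most $5^{2m}$ points. Let $\Net$ be the union of these subsets; then $|\Net|\le\binom nm25^m\le e^{h(m)}$. By maximality, each vector in $B$ equals $y+z/2$ for some $y\in\Net$ and $z\in B$. Hence $\max_B f\le\max_{\Net}f+\frac12\max_B f$.
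\end{proof}

\subsection{Spectral Graph Theory Basics}

\begin{lemma}[Expander Mixing Lemma]\label{lem:eml}
For all $p,q\in\R^n$,
\[
p^TAq\le\frac{2d}{n}\|p\|_1\|q\|_1+\lambda\|p\|\|q\|.
\]
\end{lemma}
\begin{proof}
Let $T$ be the contribution of the trivial eigenvalues to the spectral decomposition of $A$. Thus $T=\frac dn\mathbf{1}\mathbf{1}^T$ if $G$ is not bipartite, and $T=\frac dn(\mathbf{1}\mathbf{1}^T-\sigma\sigma^T)$ if $G$ has a bipartition $\sigma\in\{\pm1\}^n$. The entries of $T$ lie in $[0,2d/n]$, and $\|A-T\|\le\lambda$.
\end{proof}

\section{Lifts}\label{sec:lifts}

Given a signing $s$ and a character $\chi$ of $\Gamma$, let $A_s(\chi)$ be the Hermitian matrix whose $(u,v)$ entry is $\chi(s(u,v))$ if $uv\in E$ and $0$ otherwise. The following fact is well known \cite{MS95}.

\begin{lemma}\label{lem:spectrum}
The new eigenvalues of the lift are the eigenvalues of the $k-1$ matrices $A_s(\chi)$ with $\chi\ne1$.
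\end{lemma}
\begin{proof}
The adjacency operator of the lift sends the function $(u,g)\mapsto x_u\chi(g)$ to $(u,g)\mapsto(A_s(\chi)x)_u\,\chi(g)$. The $k$ characters form a basis of $\C^\Gamma$, so this operator is the direct sum of the matrices $A_s(\chi)$. The trivial character contributes $A$.
\end{proof}

\section{No-expansion of Large Abelian Lifts}\label{sec:abelian}

In place of the diameter estimate of \cite{ACKM}, we apply Dirichlet's box principle to the characters. This is a folklore argument for abelian Cayley graphs.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Divide the unit circle into six equal arcs and orient the $nd/2$ edges. Since $k>6^{nd/2}$, there are distinct characters $\chi_1,\chi_2$ whose values at $s(u,v)$ lie in a common arc for each oriented edge $(u,v)$. Then $\chi=\chi_1\overline{\chi_2}$ is non-trivial, and $\re\chi(s(u,v))\ge1/2$ on every edge. Thus $\mathbf{1}^TA_s(\chi)\mathbf{1}\ge nd/2$, and Lemma \ref{lem:spectrum} gives the claim.
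\end{proof}

\section{Expansion of Random Abelian Lifts}\label{sec:expansion}

Fix a character $\chi\ne1$, let $s$ be a random signing, and write $M=A_s(\chi)$. The entries $M_{uv}$, one for each edge, are independent and have mean $0$ and modulus $1$. By Lemma \ref{lem:spectrum} and a union bound over $\chi$, Theorem \ref{thm:main} reduces to
\begin{equation}\label{eq:goal}
\PP\big(\|M\|>\lambda+1000\sqrt d\big)\le e^{-n/d^{3/4}}.
\end{equation}
All the probabilistic input is in the next lemma, which we prove in Section \ref{sec:concentration}.

\begin{lemma}\label{lem:main}
Fix $m\in\{1,\dots,n\}$. With probability at least $1-2e^{-h(m)}$, every $m$-sparse $y\in\C^n$ with $\|y\|\le1$ satisfies:
\begin{enumerate}
\item $|w^*My|\le18\sqrt d$ for all $w\in\C^n$ with $\|w\|\le1$ and $h(m)\|w\|_\infty^2\le8$;
\item $|y^*My|\le\lambda\|y\|^2+42\sqrt d+49\,h(m)\|y\|_\infty^2$.
\end{enumerate}
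\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\|M\|\le d$, we may assume $d\ge30$. Then $25e\le d^{5/4}$, and so
\begin{equation}\label{eq:h}
h(t)\le2t\ln d\qquad\text{for } nd^{-3/4}\le t\le n.
\end{equation}
Let $m_0=\lfloor nd^{-3/4}\rfloor\ge1$. The conclusions of Lemma \ref{lem:main} hold for all $m_0\le m\le n$ at once, except with probability at most
\[
\sum_{m\ge m_0}2e^{-4m}\le e^{-2m_0}\le e^{-n/d^{3/4}}.
\]
Assume that they hold. Let $x\in\C^n$ be a unit vector, and number the vertices so that $|x_1|\ge\dots\ge|x_n|$. We bound $|x^*Mx|$.

\medskip\noindent\emph{Choosing the cuts.}
Every interval $[a,ad^{1/4}]\subset(0,n)$ contains a point $t$ with
\begin{equation}\label{eq:cut}
|x_{\lfloor t\rfloor+1}|^2\le\frac{4}{t\ln d}.
\end{equation}
Indeed, over this interval the right side has integral $1$, while the left side has integral at most $\|x\|^2=1$. Choose such points
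\[
t_1\in[nd^{-3/4},nd^{-1/2}],\qquad t_2\in[nd^{-1/2},nd^{-1/4}],
\]
and put $t_3=n$ and $m_i=\lfloor t_i\rfloor$. Both $t_2/t_1$ and $t_3/t_2$ are at most $\sqrt d$. Write $x=y_1+y_2+y_3$, where the three vectors keep the coordinates of $x$ with indices in $(0,m_1]$, $(m_1,m_2]$ and $(m_2,m_3]$ respectively. Then $y_i$ is $m_i$-sparse, and
\begin{equation}\label{eq:split}
|x^*Mx|\le2|(y_2+y_3)^*My_1|+2|y_3^*My_2|+\sum_{i=1}^3|y_i^*My_i|.
\end{equation}

\noindent\emph{The cross terms.}
By \eqref{eq:h} and \eqref{eq:cut}, both $h(m_1)\|y_2+y_3\|_\infty^2$ and $h(m_2)\|y_3\|_\infty^2$ are at most $8$. By part 1 of Lemma \ref{lem:main}, the first two terms of \eqref{eq:split} add up to at most $72\sqrt d$.

\medskip\noindent\emph{The first block.}
We have $\|y_1\|_1^2\le m_1\le n/\sqrt d$. Let $|y_1|$ be the vector of moduli of the coordinates of $y_1$. Lemma \ref{lem:eml} gives
\[
|y_1^*My_1|\le|y_1|^TA\,|y_1|\le\lambda\|y_1\|^2+2\sqrt d.
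\]

\noindent\emph{The other two blocks.}
For $i=2,3$, inequalities \eqref{eq:h} and \eqref{eq:cut} give $h(m_i)\|y_i\|_\infty^2\le8t_i/t_{i-1}\le8\sqrt d$. By part 2 of Lemma \ref{lem:main},
\[
|y_i^*My_i|\le\lambda\|y_i\|^2+434\sqrt d.
\]

Since $\sum_i\|y_i\|^2=1$, substituting these bounds in \eqref{eq:split} yields $|x^*Mx|\le\lambda+942\sqrt d$. As $M$ is Hermitian, this proves \eqref{eq:goal}.
\end{proof}

\section{Concentration Inequality}\label{sec:concentration}

Both parts of Lemma \ref{lem:main} follow from one tail bound and a union bound over a net.

\begin{lemma}\label{lem:tail}
Fix $y\in\C^n$, $b\in[0,\infty)^n$ and $Q>0$ with $\sum_{u,v}A_{uv}|y_u|^2b_v^2\le Q$. Let $W\subset\C^n$ be a non-empty compact set whose members satisfy $|w_v|\le b_v$ for all $v$. Then $f=\max_{w\in W}\re(w^*My)$ satisfies
\[
\PP(f\ge\E f+t)\le e^{-t^2/(4Q)}\qquad\text{for all }t>0.
\]
\end{lemma}
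\begin{proof}
Changing the signing on the edge $uv$ changes $f$ by at most $c_{uv}=2(|y_u|b_v+|y_v|b_u)$. We have $\sum_{uv\in E}c_{uv}^2\le8\sum_{uv\in E}(|y_u|^2b_v^2+|y_v|^2b_u^2)\le8Q$. Apply Theorem \ref{thm:mcd}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Write $h=h(m)$. We show that each part fails with probability at most $e^{-h}$.

\medskip\noindent\emph{Part 1.}
Let $W=\{w:\|w\|\le1,\ \|w\|_\infty^2\le8/h\}$ and consider the sublinear function
\[
f(y)=\max_{w\in W}\re(w^*My)=\max_{w\in W}|w^*My|.
\]
Fix $y$ with $\|y\|\le1$. The entries in each row of $M$ are independent and centered, so $\E\|My\|^2=d\|y\|^2$. Hence $\E f(y)\le\E\|My\|\le\sqrt d$. Lemma \ref{lem:tail} with $b_v^2=8/h$, $Q=8d/h$ and $t=8\sqrt d$ gives
\[
\PP\big(f(y)\ge9\sqrt d\big)\le e^{-2h}.
\]
Let $\Net$ be the net of Lemma \ref{lem:net} for the Euclidean norm. With probability at least $1-e^{-h}$ we have $f\le9\sqrt d$ on $\Net$, and therefore $f\le18\sqrt d$ on all $m$-sparse vectors of norm at most $1$.

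\medskip\noindent\emph{Part 2.}
This time take $B$ and $\Net$ from Lemma \ref{lem:net} for the norm
\[
\nu(y)=\Big(\frac{2d}{n}\|y\|^4+\lambda\|y\|_4^4\Big)^{1/4}.
\]
For $y,w\in\Net$, Lemma \ref{lem:eml} and the Cauchy--Schwarz inequality give
\[
\sum_{u,v}A_{uv}|y_u|^2|w_v|^2\le\frac{2d}{n}\|y\|^2\|w\|^2+\lambda\|y\|_4^2\|w\|_4^2\le\nu(y)^2\nu(w)^2\le1.
\]
Since $\E M=0$, Lemma \ref{lem:tail} with $W=\{w\}$, $b_v=|w_v|$ and $Q=1$ shows that
\[
\PP\big(\re(w^*My)\ge\sqrt{12h}\big)\le e^{-3h}.
\]
There are at most $e^{2h}$ pairs $y,w\in\Net$, so with probability at least $1-e^{-h}$ none of these events occurs. In that case, applying Lemma \ref{lem:net} first in $w$ and then in $y$ gives $\re(w^*My)\le4\sqrt{12h}\le14\sqrt h$ for all $y,w\in B$. Take $w=\pm y$ and rescale. Every $m$-sparse $y$ with $\|y\|\le1$ then satisfies
\begin{align*}
|y^*My|&\le14\sqrt h\,\nu(y)^2\\
&\le14\sqrt{2dh/n}+14\sqrt{\lambda h}\,\|y\|\,\|y\|_\infty&&(\|y\|_4^2\le\|y\|\,\|y\|_\infty)\\
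&\le42\sqrt d+\lambda\|y\|^2+49h\|y\|_\infty^2&&(h\le4.5n\text{ and AM--GM}).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{JMOPT22}

\bibitem[ACKM19]{ACKM}
N.~Agarwal, K.~Chandrasekaran, A.~Kolla and V.~Madan.
On the expansion of group-based lifts.
\emph{SIAM J. Discrete Math.} 33 (2019), 1338--1373. arXiv:1311.3268.

\bibitem[BL06]{BL06}
Y.~Bilu and N.~Linial.
Lifts, discrepancy and nearly optimal spectral gap.
\emph{Combinatorica} 26 (2006), 495--519.

\bibitem[FKS89]{FKS89}
J.~Friedman, J.~Kahn and E.~Szemer\'edi.
On the second eigenvalue in random regular graphs.
In \emph{Proc. 21st STOC} (1989), 587--598.

\bibitem[Fri03]{Fri03}
J.~Friedman.
Relative expanders or weakly relatively Ramanujan graphs.
\emph{Duke Math. J.} 118 (2003), 19--35.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

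\bibitem[JMOPT22]{JMOPT}
F.~G.~Jeronimo, T.~Mittal, R.~O'Donnell, P.~Paredes and M.~Tulsiani.
Explicit abelian lifts and quantum LDPC codes.
In \emph{Proc. 13th ITCS} (2022). arXiv:2112.01647.

\bibitem[Lat24]{Lat24}
R.~Lata{\l}a.
On the spectral norm of Rademacher matrices.
arXiv:2405.13656 (2024).

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 141 (1989), 148--188.

\bibitem[MS95]{MS95}
H.~Mizuno and I.~Sato.
Characteristic polynomials of some graph coverings.
\emph{Discrete Math.} 142 (1995), 295--298.

\bibitem[MSS15]{MSS15}
A.~Marcus, D.~Spielman and N.~Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees.
\emph{Ann. of Math.} 182 (2015), 307--325.

\bibitem[Ver11]{Ver11}
R.~Vershynin.
Spectral norm of products of random and deterministic matrices.
\emph{Probab. Theory Related Fields} 150 (2011), 471--509. arXiv:0812.2432.

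\bibitem[vH17]{vH17}
R.~van Handel.
On the spectral norm of Gaussian random matrices.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 8161--8178. arXiv:1502.05003.

\end{thebibliography}
\end{document}
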